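\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\def\R{\mathbb R}
\def\SS{\mathbb S}
\def\pt{\partial}
\def\wt{\widetilde}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}
\title[A sharp curvature gap in the three-ball]{A sharp curvature gap for embedded free boundary minimal surfaces in the three-ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the best constant in the gap theorem for the second fundamental form $A$ of embedded free boundary minimal surfaces in the Euclidean unit three-ball. Apart from the equatorial disk, every such surface has $\max|A|^2\geq 9.4318\ldots$, with equality only for the critical catenoid. The previously known constant was $4$. The main step, which needs no embeddedness, is that a free boundary minimal surface with $|A|^2\leq 19/2$ is a disk or an annulus.
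\end{abstract}

\maketitle

\section{Introduction}

The simplest minimal surfaces in a given space can often be recognized from one piece of information. In $\SS^3$, the topology singles out the equator (Almgren \cite{Alm66}) and, among embedded surfaces, the Clifford torus (Brendle \cite{Bre13}). An upper bound on the curvature singles out both at once:

\begin{thm}[Simons \cite{Sim68}, Chern-do~Carmo-Kobayashi \cite{CdK70}, Lawson \cite{Law69}]\label{thmA}
A closed minimal surface in $\SS^3$ whose second fundamental form satisfies $|A|^2\leq 2$ is an equator or a Clifford torus.
\end{thm}

For free boundary minimal surfaces in the closed unit ball $B^3\subset\R^3$, the two model surfaces are the equatorial disk and the critical catenoid; see \cite{Li20} for a survey. Their topological characterizations are now both known. The second one was conjectured by Fraser and M.~Li \cite{FL14}.

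\begin{thm}[Nitsche \cite{Nit85}, Parise-Zhu \cite{PZ26}]\label{thmB}
\leavevmode
\begin{enumerate}
\item An immersed free boundary minimal disk in $B^3$ is an equatorial disk.
\item A properly embedded free boundary minimal annulus in $B^3$ is congruent to the critical catenoid.
\end{enumerate}
\end{thm}

There are two kinds of counterparts of Theorem \ref{thmA} in the ball. In the first, $|A|$ is weighted by the support function $\langle X,N\rangle$, where $X$ is the position vector and $N$ is a unit normal. Ambrozio and Nunes \cite{AN21} showed that the pinching condition
\begin{equation}\label{pinch}
|A|^2\langle X,N\rangle^2\leq 2
\end{equation}
characterizes the two models. H.~Li and Xiong \cite{LX18} proved the corresponding result in hyperbolic space and the hemisphere, and Barbosa and Viana \cite{BV20} in higher codimension. In the second kind the hypothesis concerns $|A|$ alone, as it does in Theorem \ref{thmA}.

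\begin{thm}[Cavalcante-Mendes-Vit\'orio \cite{CMV19}, Barbosa-Pereira-Gon\c calves \cite{BPG21}]\label{thmC}
A compact orientable free boundary minimal surface in $B^3$ with $|A|^2\leq 4$ is an equatorial disk.
\end{thm}

The number $4$ comes from the Gauss-Bonnet formula: it is the mean value of $|A|^2$ on any free boundary minimal annulus. The \emph{maximum} of $|A|^2$ on the critical catenoid is much larger, namely
\begin{equation}\label{C0}
C_0=2t_0^2\cosh^2t_0=9.4318\ldots,\qquad\text{where } t_0>0,\quad t_0\tanh t_0=1.
\end{equation}
The authors of \cite{CMV19} ask for the best constants in their gap theorems of this kind in higher dimensions. To our knowledge the best constant has been unknown even for surfaces in $B^3$, and the value $4$ has not been improved; see the recent survey \cite{Che26}.

In this paper we determine the best constant for embedded surfaces. All surfaces are compact, connected and smooth up to the boundary. Our main result is the following.

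\begin{thm}\label{thm1}
Let $\Sigma$ be an embedded free boundary minimal surface in $B^3$. Suppose that at every point of $\Sigma$,
\begin{equation}\label{cond}
|A|^2\leq \frac{19}{2}.
\end{equation}
Then
\begin{enumerate}
\item either $|A|^2\equiv0$ and $\Sigma$ is an equatorial disk;
\item or $\max_\Sigma|A|^2=C_0$ and $\Sigma$ is congruent to the critical catenoid.
\end{enumerate}
\end{thm}

Since $C_0<19/2$, the condition $|A|^2<C_0$ forces $\Sigma$ to be flat, and $C_0$ cannot be replaced by a larger number. There is also a second gap above $C_0$. We deduce Theorem \ref{thm1} from Theorem \ref{thmB} and the next result, which assumes neither embeddedness nor orientability and does not depend on \cite{PZ26}.

\begin{thm}\label{thm2}
Let $\Sigma$ be an immersed free boundary minimal surface in $B^3$ satisfying \eqref{cond}. Then
\begin{enumerate}
\item either $\Sigma$ is an equatorial disk;
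\item or $\Sigma$ is an annulus and $\max_\Sigma|A|^2\geq 8$.
\end{enumerate}
\end{thm}

Thus for immersed surfaces the best constant lies in $[8,C_0]$. We do not determine it here; what remains is the case of non-embedded annuli.

Our starting point is the key observation of \cite{AN21,LX18}: the Hessian of $|X|^2$ is controlled by the product of $A$ and the support function, so that \eqref{pinch} makes $|X|^2$ convex and confines the topology of $\Sigma$ to its minimum set. Under \eqref{cond} we cannot assert convexity. However, the same formula shows that topology is created only at critical points where \eqref{pinch} fails or is an equality. Rescale so that the principal curvatures lie in $[-1,1]$. Then we find a region, carrying all the topology of $\Sigma$, on which the parallel surface $X-N$ stays within distance $2/5$ of the origin (Lemma \ref{lem-core}). If $\chi(\Sigma)<0$, this region branches, and so it contains the endpoints of three geodesics of any prescribed length issuing from one point at angles $2\pi/3$ (Lemma \ref{lem-top}). On the other hand, a global estimate for $\nabla A$ (Lemma \ref{lem-grad}) shows that $X-N$ separates three such endpoints too far (Lemma \ref{lem-tripod}).

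The paper is arranged as follows. Section \ref{sec2} checks \eqref{cond} on the two models and fixes notation. Section \ref{sec3} contains the gradient estimate. In Section \ref{sec4} we show that \eqref{cond} allows only disks and annuli. In Section \ref{sec5} we treat annuli and finish the proofs of Theorems \ref{thm1} and \ref{thm2}.

\section{The two examples and some basic formulas}\label{sec2}

The equatorial disk has $A=0$. The critical catenoid is given by
\begin{equation*}
X(t,\theta)=a_0(\cosh t\cos\theta,\cosh t\sin\theta,t),\qquad |t|\leq t_0,\quad a_0=(t_0\cosh t_0)^{-1}.
\end{equation*}
It has $|A|^2=2a_0^{-2}\cosh^{-4}t$, whose maximum is the number $C_0$ in \eqref{C0}. From $1.2\tanh 1.2>1$ we get $t_0<1.2$, and $\cosh1.2<1.811$. Hence $C_0<9.45$, and \eqref{cond} holds.

Now let $\Sigma$ be any immersed free boundary minimal surface in the closed ball $B_R\subset\R^3$ of radius $R$ centered at the origin. With a local unit normal $N$, we write
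\begin{equation*}
A(Y)=D_YN,\qquad \kappa=\frac{|A|}{\sqrt2},\qquad u=\langle X,N\rangle,\qquad \varphi=|X|^2,
\end{equation*}
where $D$ is the Euclidean connection. The principal curvatures are $\pm\kappa$ and the Gauss curvature is $-\kappa^2$. The functions $\kappa$ and $|u|$ are globally defined. If $X^T$ is the tangential part of $X$ and $g$ is the induced metric, then
\begin{equation}\label{eq-Hess}
\nabla\varphi=2X^T,\qquad \nabla u=A(X^T),\qquad \Hess\varphi=2(g-uA).
\end{equation}
In particular $\operatorname{div}X^T=2$.

Let $\nu=X/R$ be the outward conormal and $\tau$ a unit tangent of $\pt\Sigma$. Then $\nabla_\tau\nu=\tau/R$, so $\pt\Sigma$ has geodesic curvature $1/R$. Since $u=0$ on $\pt\Sigma$, \eqref{eq-Hess} shows that $\langle A(\nu),\tau\rangle=0$. So along the boundary
\begin{equation}\label{eq-mu}
A(\tau)=\mu\tau,\qquad A(\nu)=-\mu\nu,\qquad |\mu|=\kappa.
\end{equation}

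By the Codazzi equation and minimality, $\nabla A$ is a symmetric trace-free $3$-tensor. Put $G=|\nabla A|^2/4$. In any orthonormal frame $G=A_{111}^2+A_{112}^2$. It follows that
\begin{equation}\label{eq-G}
|(\nabla_YA)Z|^2=G\quad\text{for all unit vectors }Y,Z,
\end{equation}
and that $G=|\nabla\kappa|^2$ where $\kappa>0$. Finally, the holomorphicity of the Hopf differential gives $\Delta\log\kappa=-2\kappa^2$, that is,
\begin{equation}\label{eq-Simons}
\Delta\kappa=\frac{G}{\kappa}-2\kappa^3\qquad\text{where }\kappa>0.
\end{equation}

\section{A gradient estimate for the second fundamental form}\label{sec3}

The following lemma bounds $\nabla A$ up to the boundary, with a constant that does not depend on $R$. We use an auxiliary function of the type introduced in gradient bounds such as Modica's \cite{Mod85}. The interior identity \eqref{eq-Bochner} is a two-dimensional Euclidean form of the formula of Peng and Terng \cite{PT83}.

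\begin{lem}\label{lem-grad}
Let $\Sigma$ be an immersed free boundary minimal surface in $B_R$ with $\kappa\leq1$. Then
\begin{equation}\label{eq-grad}
G\leq\frac{11}{8}(1-\kappa^4)\quad\text{on }\Sigma.
\end{equation}
\end{lem}

\begin{proof}
Fix $\varepsilon>0$ and consider the smooth functions
\begin{equation*}
P=G+F,\qquad F=\frac{11}{8}\kappa^4+\varepsilon\kappa^2,\qquad h=\frac{11}{4}\kappa^2+\varepsilon.
\end{equation*}
We claim that $G=0$ at any point where $P$ attains its maximum. This gives $P\leq 11/8+\varepsilon$, and \eqref{eq-grad} follows as $\varepsilon\to0$. Suppose on the contrary that $G(p)>0$ at a maximum point $p$. By \eqref{eq-G}, $\kappa>0$ in a punctured neighborhood of $p$.

\emph{Case 1: $p$ is an interior point.} Where $\kappa$ and $G$ are positive, take an orthonormal frame with $e_1=\nabla\kappa/|\nabla\kappa|$, and denote the components of $\Hess\kappa$ by $\kappa_{ij}$. The Bochner formula and \eqref{eq-Simons} give
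\begin{equation*}
\frac12\Delta G=\kappa_{11}^2+2\kappa_{12}^2+\kappa_{22}^2+\frac{2G\kappa_{11}}{\kappa}-\frac{G^2}{\kappa^2}-7\kappa^2G.
\end{equation*}
Substituting $\kappa_{22}=G/\kappa-(\kappa_{11}+2\kappa^3)$, we obtain
\begin{equation}\label{eq-Bochner}
\frac12\Delta G=\kappa_{11}^2+(\kappa_{11}+2\kappa^3)^2+2\kappa_{12}^2-11\kappa^2G.
\end{equation}
Moreover $\nabla F=2\kappa h\nabla\kappa$, and by \eqref{eq-Simons},
\begin{equation}\label{eq-F}
\frac12\Delta F=(11\kappa^2+2\varepsilon)G-2\kappa^4h.
\end{equation}
If $\kappa(p)>0$, then $\nabla P(p)=0$ gives $\kappa_{11}=-\kappa h$ at $p$. Since $h>2\kappa^2$, at $p$ we get
\begin{equation*}
\frac12\Delta P\geq 2\kappa^2(h-\kappa^2)(h-2\kappa^2)+2\varepsilon G>0.
\end{equation*}
If $\kappa(p)=0$, we drop the squares in \eqref{eq-Bochner}, add \eqref{eq-F} and let the point tend to $p$. This gives $\frac12\Delta P(p)\geq2\varepsilon G(p)>0$. Either way $p$ is not a maximum point.

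\emph{Case 2: $p\in\pt\Sigma$.} Let a prime denote the derivative along $\tau$. From \eqref{eq-mu} and the Codazzi equation,
\begin{equation*}
(\nabla_\nu A)\tau=(\nabla_\tau A)\nu=-\mu'\nu-\frac{2\mu}{R}\tau.
\end{equation*}
Hence $G=(\mu')^2+4\mu^2/R^2$ on $\pt\Sigma$, and $\pt_\nu\kappa=-2\kappa/R$ where $\kappa>0$. At such boundary points,
\begin{gather*}
\Hess\kappa(\tau,\nu)=-\frac{3\kappa'}{R},\qquad \Hess\kappa(\tau,\tau)=\kappa''-\frac{2\kappa}{R^2},\\
\Hess\kappa(\nu,\nu)=\frac G\kappa-2\kappa^3-\kappa''+\frac{2\kappa}{R^2}.
\end{gather*}
We insert these into $\pt_\nu P=2\Hess\kappa(\nabla\kappa,\nu)+2\kappa h\,\pt_\nu\kappa$ and find
\begin{equation}\label{eq-bdry}
-R\,\pt_\nu P=6(\mu')^2+4G+\frac{8\mu^2}{R^2}+4\mu^2(h-2\kappa^2)-4\mu\mu''.
\end{equation}
By continuity this holds at $p$ even if $\kappa(p)=0$.

Along the boundary $P=(\mu')^2+\Theta(\mu)$, where $\Theta(\mu)=(4R^{-2}+\varepsilon)\mu^2+\frac{11}8\mu^4$. The derivative $\dot\Theta=d\Theta/d\mu$ has the sign of $\mu$, and $P'=\mu'(2\mu''+\dot\Theta)$. If $\mu'(p)\neq0$, then $P'(p)=0$ gives $2\mu''=-\dot\Theta$ at $p$. If $\mu'(p)=0$, then $0\geq P''=\mu''(2\mu''+\dot\Theta)$ at $p$. In both cases $\mu\mu''\leq0$ at $p$. Now \eqref{eq-bdry} yields $\pt_\nu P(p)\leq-4G(p)/R<0$, which is impossible at a maximum.
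\end{proof}

\section{The topology under the curvature bound}\label{sec4}

In this section we prove the following proposition.

\begin{prop}\label{prop-top}
An immersed free boundary minimal surface in $B^3$ satisfying \eqref{cond} is homeomorphic to a disk or an annulus.
\end{prop}

After a dilation, we assume throughout the section that $\Sigma$ is a free boundary minimal surface in $B_R$ with
\begin{equation}\label{normal}
R^2=\frac{19}{4},\qquad \kappa\leq1.
\end{equation}
First we use \eqref{eq-Hess} to locate the topology of $\Sigma$. Define
\begin{equation*}
\psi=\varphi-2|u|+1=|X^T|^2+(|u|-1)^2.
\end{equation*}
If $N$ is chosen with $u\geq0$, then $\psi=|X-N|^2$.

\begin{lem}\label{lem-core}
Assume \eqref{normal}. Then we have
\begin{enumerate}
\item[(a)] $\varphi+2|u|\leq R^2$ on $\Sigma$.
\item[(b)] If $\Sigma$ is not a disk, there is a compact subsurface $\Omega\subset\Sigma\setminus\pt\Sigma$ such that $\Sigma\setminus\Omega$ is a collar of $\pt\Sigma$ and $\psi<(2/5)^2$ on $\Omega$.
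\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eq-Hess}, along the flow of $X^T$ the function $\varphi$ has derivative $2|X^T|^2$, while the derivative of $u$ is at most $|X^T|^2$ in absolute value. So both $\varphi+2|u|$ and $\psi$ are nondecreasing along this flow.

Since $X^T=R\nu$ on $\pt\Sigma$, the flow of $-X^T$ is defined on $\Sigma$ for all times $t\geq0$. Let $\Omega_t$ be the image of $\Sigma$ at time $t$. These are nested compact connected subsurfaces, and $\Sigma\setminus\Omega_t$ is a collar of $\pt\Sigma$ for $t>0$. The set $W=\bigcap_t\Omega_t$ is compact and connected. It is invariant under the flow of $X^T$, and this flow carries every point of $\Sigma\setminus W$ to $\pt\Sigma$.

For (a), note that $\varphi+2|u|=R^2$ on $\pt\Sigma$, so the inequality holds on $\Sigma\setminus W$. Because $\operatorname{div}X^T=2$, the area of $\Omega_t$ is $e^{-2t}$ times that of $\Sigma$. So $\Sigma\setminus W$ is dense, and (a) follows.

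For (b), let $q$ be a critical point of $\varphi$ at which $\Hess\varphi$ is not positive definite. By \eqref{eq-Hess} we have $|u|\kappa\geq1$ at $q$, hence $|u(q)|\geq1$. Since $\varphi(q)=u(q)^2$, part (a) gives $(|u(q)|+1)^2\leq R^2+1=23/4$. Therefore
\begin{equation}\label{eq-delta}
\psi(q)=(|u(q)|-1)^2\leq\delta^2,\qquad \delta:=\sqrt{23/4}-2<\frac25.
\end{equation}

Next let $x\in W$ be a regular point of $\varphi$. Its forward orbit under $X^T$ accumulates at a critical point $q$, and $\varphi<\varphi(q)$ along the orbit. So $q$ is not a local minimum. By monotonicity and \eqref{eq-delta}, $\psi(x)\leq\psi(q)\leq\delta^2$.

The remaining points of $W$ are nondegenerate minima of $\varphi$. The set $W$ is not a single point. Otherwise $\Omega_t$ would lie in a coordinate disk for large $t$, and $\Sigma$ would be simply connected. Being connected, $W$ then has no isolated points. So each nondegenerate minimum is a limit of regular points in $W$. We conclude that $\psi\leq\delta^2$ on all of $W$, and we take $\Omega=\Omega_t$ with $t$ large.
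\end{proof}

\begin{rem}
The proof of (a) works for any $R$. If $R^2=3$, it gives $|u|\leq1$ and hence \eqref{pinch}. So the theorem of \cite{AN21} applies directly when $|A|^2\leq6$ in $B^3$. The rest of this section is needed to go past $C_0$.
\end{rem}

Let $\wt\Sigma$ be the universal cover of $\Sigma$. By a \emph{tripod of size $\rho$} we mean three geodesics $\gamma_j:[0,\rho]\to\wt\Sigma$ issuing from one point, whose initial velocities $e_j$ are unit vectors with $e_1+e_2+e_3=0$. The points $\gamma_j(\rho)$ are its \emph{feet}.

\begin{lem}\label{lem-tripod}
Assume \eqref{normal}, and let $N$ be either unit normal field on $\wt\Sigma$. Then every tripod of size $3/4$ in $\wt\Sigma$ has a foot at which $|X-N|>2/5$.
\end{lem}

\begin{proof}
Put $\rho=3/4$ and $\Lambda=\sqrt{11/8}$, so that $1.17<\Lambda<1.173$. Let $p$ be the center of the tripod, and set
\begin{equation*}
\kappa_0=\kappa(p),\qquad m=\sqrt{1+\kappa_0^2},\qquad a_j=e_j-A(e_j)\in\R^3.
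\end{equation*}
The vectors $a_j$ are orthogonal to $N(p)$. As $A$ is trace-free, $\sum_j\langle A(e_j),e_j\rangle=0$. Thus
\begin{equation}\label{eq-a}
\sum_ja_j=0,\qquad\sum_j|a_j|^2=3m^2,\qquad\sum_j|a_j|\leq3m.
\end{equation}

Fix $j$, and let $T=\gamma_j'$ and $y_j=(X-N)\circ\gamma_j$. Then $y_j'=T-A(T)$, so $y_j'(0)=a_j$. Since $\gamma_j$ is a geodesic and $|A(T)|=\kappa$,
\begin{equation*}
y_j''=-(\nabla_TA)T+\big(\kappa^2-\langle A(T),T\rangle\big)N.
\end{equation*}
Let $\vartheta(s)=\int_0^s\kappa(\gamma_j(t))\,dt$. From $|N'|=\kappa$ we get $|\langle N,a_j\rangle|\leq|a_j|\vartheta$ along $\gamma_j$. Hence by \eqref{eq-G} and Lemma \ref{lem-grad},
\begin{align*}
-\langle y_j'',a_j\rangle&\leq|a_j|\Big(\Lambda\sqrt{1-\kappa^4}+(\kappa^2+\kappa)\vartheta\Big)\\
&\leq|a_j|\Big(\Lambda+\frac{\vartheta^2}{2\Lambda}+\vartheta\vartheta'\Big).
\end{align*}
In the second line we used $\sqrt{1-\kappa^4}\leq1-\kappa^4/2$ and $\kappa^2\vartheta\leq\Lambda\kappa^4/2+\vartheta^2/(2\Lambda)$.

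Lemma \ref{lem-grad} also shows that $\kappa$ is $\Lambda$-Lipschitz, so
\begin{equation*}
\vartheta(s)\leq\vartheta_0(s):=\kappa_0s+\frac\Lambda2s^2.
\end{equation*}
Now Taylor's formula and the identity $\int_0^\rho(\rho-s)\vartheta\vartheta'\,ds=\frac12\int_0^\rho\vartheta^2ds$ give
\begin{equation}\label{eq-leg}
\langle y_j(\rho)-y_j(0),a_j\rangle\geq\rho|a_j|^2-E|a_j|,
\end{equation}
where
\begin{equation*}
E=\frac{\Lambda\rho^2}{2}+\int_0^\rho\Big(\frac12+\frac{\rho-s}{2\Lambda}\Big)\vartheta_0^2\,ds
\end{equation*}
does not depend on $j$. Neither does $y_j(0)$. Summing \eqref{eq-leg} over $j$ and using \eqref{eq-a}, we arrive at
\begin{equation}\label{eq-feet}
\max_j|y_j(\rho)|\geq\frac{3\rho m^2}{\sum_j|a_j|}-E\geq\rho m-E.
\end{equation}

It remains to estimate the right side. Since $\vartheta_0^2$ is increasing, Chebyshev's integral inequality gives $\int_0^\rho(\rho-s)\vartheta_0^2\,ds\leq\frac\rho2\int_0^\rho\vartheta_0^2\,ds$. We also have $\frac12+\frac{\rho}{4\Lambda}<\frac23$, $\frac12\Lambda\rho^2<0.33$, and
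\begin{equation*}
\int_0^\rho\vartheta_0^2\,ds=\frac{\kappa_0^2\rho^3}{3}+\frac{\kappa_0\Lambda\rho^4}{4}+\frac{\Lambda^2\rho^5}{20}\leq0.141\kappa_0^2+0.093\kappa_0+0.0165.
\end{equation*}
So $E\leq0.341+0.062\kappa_0+0.094\kappa_0^2$. Finally $m\geq1+0.4\kappa_0^2$, because $\kappa_0\leq1$. Altogether
\begin{equation*}
\rho m-E\geq0.409-0.062\kappa_0+0.206\kappa_0^2\geq0.409-\frac{0.062^2}{0.824}>0.404.
\end{equation*}
With \eqref{eq-feet} this proves the lemma.
\end{proof}

The next lemma produces tripods. It is close in spirit to Meyerson's theorem \cite{Mey80} that every planar triod contains the vertices of an equilateral triangle, but here the size is prescribed. We shall use the continuation theorem of Leray and Schauder \cite{LS34} in the following form. \emph{Let $\mathcal D\subset\R^2$ be bounded and open, and let $H:[0,1]\times\overline{\mathcal D}\to\R^2$ be continuous with no zero on $[0,1]\times\pt\mathcal D$. If $\deg(H(0,\cdot),\mathcal D,0)\neq0$, then $H^{-1}(0)$ has a connected subset meeting both $\{0\}\times\mathcal D$ and $\{1\}\times\mathcal D$.}

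\begin{lem}\label{lem-top}
Suppose $\chi(\Sigma)<0$. Let $\Omega\subset\Sigma\setminus\pt\Sigma$ be a compact subsurface whose complement is a collar of $\pt\Sigma$, and let $\wt\Omega$ be its preimage in $\wt\Sigma$. Then for every $\rho>0$ there is a tripod of size $\rho$ in $\wt\Sigma$ with all three feet in $\wt\Omega$.
\end{lem}

\begin{proof}
\emph{Step 1: a complete extension.} In Fermi coordinates near $\pt\Sigma$, with $r\leq0$ on $\Sigma$, the metric is $dr^2+J(s,r)^2ds^2$, where
\begin{equation*}
J_{rr}=\kappa^2J,\qquad J(s,0)=1,\qquad J_r(s,0)=1/R.
\end{equation*}
The function $\kappa^2$ is locally a sum of squares of smooth functions. So it has a smooth nonnegative extension to $\pt\Sigma\times[0,\infty)$. Solving the same equation for $r\geq0$, we extend $\Sigma$ to a complete surface $M$ of nonpositive curvature, with $J_r>0$ for $r\geq0$. The function $r_+$, equal to $r$ outside $\Sigma$ and to $0$ on $\Sigma$, is convex on $M$.

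The universal cover $\wt M\supset\wt\Sigma$ is a Hadamard surface, and we identify it with $\R^2$ by a diffeomorphism. A tripod in $\wt M$ with feet in $\wt\Sigma$ lies in $\wt\Sigma$. Indeed, if $r_+>0$ at its center, convexity gives $dr(e_j)<0$ for all $j$, contrary to $\sum_je_j=0$. So the center is in $\wt\Sigma$, and by convexity so are the three geodesics.

Hence it suffices to work in $\wt M$. We suppose that no tripod of size $\rho$ in $\wt M$ has all its feet in $\wt\Omega$, and seek a contradiction.

\emph{Step 2: every finite set $Z\subset\wt\Omega$ lies within distance $2\rho$ of a single component of $\pt\wt\Omega$.} Trivialize the unit tangent bundle of $\wt M$. For $q\in\wt M$ and a direction $\theta\in\SS^1$, follow the geodesic from $q$ in the direction $\theta$ for length $\rho$. Its endpoint is the center of a unique tripod of size $\rho$ having $q$ as a foot. Denote the other two feet, in counterclockwise order, by $Q_2(q,\theta)$ and $Q_3(q,\theta)$. They depend continuously on $(q,\theta)$ and lie within distance $2\rho$ of $q$.

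The loop $\theta\mapsto Q_2(q,\theta)$ has winding number $\pm1$ about $q$. To see this, shrink the second geodesic of the tripod to length zero. This deforms the loop to the geodesic circle of radius $\rho$ about $q$. The deformation avoids $q$, since the exponential maps of $\wt M$ are injective. About any point at distance greater than $2\rho$ from $q$, the loop has winding number $0$.

The set $\wt\Omega$ is path-connected and unbounded. Choose a path $c:[0,2]\to\wt\Omega$ such that $Z\subset c([0,1])$ and $c(2)$ has distance greater than $2\rho$ from $c([0,1])$. Define
\begin{equation*}
H(t,\theta,\sigma)=Q_2(c(t),\theta)-c\big(t+\sigma(2-t)\big),\qquad t\in[0,1],\quad(\theta,\sigma)\in\SS^1\times[0,1].
\end{equation*}
For each $t$, this map has no zero on the boundary of the annulus $\SS^1\times[0,1]$. Its winding number is $\pm1$ on $\{\sigma=0\}$ and $0$ on $\{\sigma=1\}$, so its degree is $\pm1$. By the continuation theorem there is a connected set $\mathcal C\subset H^{-1}(0)$ on which $t$ takes every value in $[0,1]$.

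On $\mathcal C$ the two feet $c(t)$ and $Q_2(c(t),\theta)$ belong to $\wt\Omega$. By our supposition the third foot does not. By connectedness it stays in one component $U$ of $\wt M\setminus\wt\Omega$. Since $M\setminus\Omega$ is a product $\pt\Omega\times(0,\infty)$, the boundary of $U$ is a single component $\ell$ of $\pt\wt\Omega$. Each point $c(t)$ with $t\in[0,1]$ is within distance $2\rho$ of $U$, and hence of $\ell$.

\emph{Step 3: conclusion.} Let $\Gamma=\pi_1(\Sigma)$ act on $\wt M$, and fix $q\in\wt\Omega$. Only finitely many components of $\pt\wt\Omega$ come within distance $2\rho$ of $q$. We apply Step 2 to an increasing sequence of finite sets containing $q$ and exhausting the orbit $\Gamma q$. It follows that the whole orbit lies within distance $2\rho$ of one component $\ell$.

The stabilizer of $\ell$ is cyclic and acts cocompactly on $\ell$, and $\Gamma$ acts properly on $\wt M$. So this stabilizer has finite index in $\Gamma$. But $\Gamma$ is a free group of rank $1-\chi(\Sigma)\geq2$, which has no cyclic subgroup of finite index.
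\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-top}]
Assume \eqref{normal}, suppose $\Sigma$ is not a disk, and take $\Omega$ as in Lemma \ref{lem-core}. On $\Omega$ we have $|u|>3/5$, so the condition $u>0$ selects a global unit normal there. Since $\Sigma\setminus\Omega$ is a collar, this normal extends to $\Sigma$. Thus $\Sigma$ is orientable, and $|X-N|<2/5$ on $\wt\Omega$.

If $\chi(\Sigma)<0$, Lemma \ref{lem-top} gives a tripod of size $3/4$ with all its feet in $\wt\Omega$. This contradicts Lemma \ref{lem-tripod}. Hence $\chi(\Sigma)=0$, and $\Sigma$ is an annulus.
\end{proof}

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}\label{sec5}

We return to the unit ball. One more estimate is needed for Theorem \ref{thm2}. It rests on the well-known reduction of free boundary minimal annuli to the Liouville equation (see e.g. \cite{FHM23}).

\begin{lem}\label{lem-ann}
Every immersed free boundary minimal annulus $\Sigma$ in $B^3$ satisfies $\max_\Sigma|A|^2\geq8$.
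\end{lem}

\begin{proof}
Parametrize $\Sigma$ conformally by a flat cylinder, with periodic coordinate $s$ and $t\in[-L,L]$. By \eqref{eq-mu} the coefficient of the Hopf differential is real on the boundary, so it is constant. It is not zero, since a totally geodesic free boundary surface is a disk. After rescaling the coordinates we have $g=e^{2\omega}(ds^2+dt^2)$ and $\kappa=e^{-2\omega}$. The Gauss equation and the geodesic curvature of $\pt\Sigma$ give
\begin{equation*}
\omega_{ss}+\omega_{tt}=e^{-2\omega},\qquad\omega_t=\pm e^\omega\quad\text{at }t=\pm L.
\end{equation*}

Fix $K>\max_\Sigma\kappa$, and define
\begin{equation*}
f(t)=\log\cosh\big(\sqrt K\max\{t,0\}\big)-\frac12\log K.
\end{equation*}
Then $\omega>f(0)$ on $\Sigma$. For $t>0$ we have $f''=e^{-2f}$ and $(f')^2=K-e^{-2f}$.

The function $w=\omega-f(t-b)$ is positive when $b\geq L$. Decrease $b$ until $w$ first has a zero. Then $w\geq0$, and all its zeros lie in $\{t>b\}$. None of them is on $\{t=-L\}$, because $w_t<0$ there. On $\{t>b\}$ the function $w$ solves a linear elliptic equation. If it has an interior zero, then it vanishes on this whole set by the strong maximum principle. So in any case $w$ has a zero on $\{t=L\}$. At that point $w_t\leq0$, that is,
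\begin{equation*}
e^\omega\leq\sqrt{K-e^{-2\omega}}.
\end{equation*}
Hence $K\geq e^{2\omega}+e^{-2\omega}\geq2$. As $K>\max_\Sigma\kappa$ was arbitrary, $\max_\Sigma\kappa\geq2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
By Proposition \ref{prop-top}, $\Sigma$ is a disk or an annulus. A disk is equatorial by Theorem \ref{thmB}(1), and Lemma \ref{lem-ann} applies to an annulus.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Suppose $\Sigma$ is not an equatorial disk. By Theorem \ref{thm2} it is an annulus. It is properly embedded, since $\Delta\varphi=4$ keeps its interior away from $\pt B^3$. By Theorem \ref{thmB}(2) it is congruent to the critical catenoid, and $\max_\Sigma|A|^2=C_0$ by Section \ref{sec2}.
\end{proof}

\begin{rem}
Embeddedness enters only in the last step. Souam \cite{Sou26} has shown that a free boundary minimal annulus in $B^3$ is embedded as soon as each of its boundary curves is embedded. So Theorem \ref{thm1} holds for all immersed surfaces with this property. Non-rotational immersed annuli do exist \cite{FHM23,KM22}. By Theorem \ref{thm2}, the constant $C_0$ is optimal for all immersed surfaces if and only if no immersed annulus has $8\leq\max|A|^2<C_0$.
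\end{rem}

\begin{thebibliography}{99}

\bibitem{Alm66} F.~J.~Almgren~Jr., \emph{Some interior regularity theorems for minimal surfaces and an extension of Bernstein's theorem}, Ann. of Math. (2) \textbf{84} (1966), 277--292.

\bibitem{AN21} L.~Ambrozio and I.~Nunes, \emph{A gap theorem for free boundary minimal surfaces in the three-ball}, Comm. Anal. Geom. \textbf{29} (2021), 283--292.

\bibitem{BPG21} E.~Barbosa, E.~Pereira and R.~A.~Gon\c calves, \emph{Uniqueness results for free-boundary minimal hypersurfaces in conformally Euclidean balls and annular domains}, J. Geom. Anal. \textbf{31} (2021), 9800--9818.

\bibitem{BV20} E.~Barbosa and C.~Viana, \emph{A remark on a curvature gap for minimal surfaces in the ball}, Math. Z. \textbf{294} (2020), 713--720.

\bibitem{Bre13} S.~Brendle, \emph{Embedded minimal tori in $S^3$ and the Lawson conjecture}, Acta Math. \textbf{211} (2013), 177--190.

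\bibitem{CMV19} M.~P.~Cavalcante, A.~Mendes and F.~Vit\'orio, \emph{Vanishing theorems for the cohomology groups of free boundary submanifolds}, Ann. Global Anal. Geom. \textbf{56} (2019), 137--146.

\bibitem{Che26} N.~Chen, \emph{Rigidity and gap phenomena in the sphere--ball correspondence}, arXiv:2603.13061.

\bibitem{CdK70} S.~S.~Chern, M.~do~Carmo and S.~Kobayashi, \emph{Minimal submanifolds of a sphere with second fundamental form of constant length}, Functional Analysis and Related Fields, Springer, New York, 1970, 59--75.

\bibitem{FHM23} I.~Fern\'andez, L.~Hauswirth and P.~Mira, \emph{Free boundary minimal annuli immersed in the unit ball}, Arch. Ration. Mech. Anal. \textbf{247} (2023), Paper No.~108.

\bibitem{FL14} A.~Fraser and M.~Li, \emph{Compactness of the space of embedded minimal surfaces with free boundary in three-manifolds with nonnegative Ricci curvature and convex boundary}, J. Differential Geom. \textbf{96} (2014), 183--200.

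\bibitem{KM22} N.~Kapouleas and P.~McGrath, \emph{Free boundary minimal annuli immersed in the unit 3-ball}, arXiv:2212.09680.

\bibitem{Law69} H.~B.~Lawson~Jr., \emph{Local rigidity theorems for minimal hypersurfaces}, Ann. of Math. (2) \textbf{89} (1969), 187--197.

\bibitem{LS34} J.~Leray and J.~Schauder, \emph{Topologie et \'equations fonctionnelles}, Ann. Sci. \'Ecole Norm. Sup. (3) \textbf{51} (1934), 45--78.

\bibitem{LX18} H.~Li and C.~Xiong, \emph{A gap theorem for free boundary minimal surfaces in geodesic balls of hyperbolic space and hemisphere}, J. Geom. Anal. \textbf{28} (2018), 3171--3182.

\bibitem{Li20} M.~Li, \emph{Free boundary minimal surfaces in the unit ball: recent advances and open questions}, arXiv:1907.05053.

\bibitem{Mey80} M.~D.~Meyerson, \emph{Equilateral triangles and continuous curves}, Fund. Math. \textbf{110} (1980), 1--9.

\bibitem{Mod85} L.~Modica, \emph{A gradient bound and a Liouville theorem for nonlinear Poisson equations}, Comm. Pure Appl. Math. \textbf{38} (1985), 679--684.

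\bibitem{Nit85} J.~C.~C.~Nitsche, \emph{Stationary partitioning of convex bodies}, Arch. Rational Mech. Anal. \textbf{89} (1985), 1--19.

\bibitem{PZ26} D.~Parise and J.~J.~Zhu, \emph{Uniqueness of free boundary minimal annuli}, arXiv:2609.17512.

\bibitem{PT83} C.-K.~Peng and C.-L.~Terng, \emph{The scalar curvature of minimal hypersurfaces in spheres}, Math. Ann. \textbf{266} (1983), 105--113.

\bibitem{Sim68} J.~Simons, \emph{Minimal varieties in riemannian manifolds}, Ann. of Math. (2) \textbf{88} (1968), 62--105.

\bibitem{Sou26} R.~Souam, \emph{Remarks on the critical catenoid and an overdetermined eigenvalue problem in $\SS^2$}, arXiv:2610.06386.

\end{thebibliography}

\end{document}
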